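\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\F{{\mathcal F}}\def\C{{\mathcal C}}\def\X{{\mathcal X}}
\def\Y{{\mathbb Y}}\def\V{{\mathbb V}}\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}\def\OO{{\mathcal O}}\def\m{{\mathfrak m}}
\def\Cl{{\rm Cl}}
\newcommand{\win}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A B\'ezout Theorem for Difference Varieties\\ and the Computation of Difference Chow Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, a singly exponential B\'ezout theorem for difference equations is proved. For any system in $n$ unknowns of order $s$ and degree $D$ in characteristic zero, the degrees of the difference Chow forms of all irreducible components add up to at most $2^{(ns)^{O(1)}}D^{O(n^2s)}$. In every characteristic, a bound of the same form holds for the degree of the Zariski closure of the solutions. This replaces Hrushovski's doubly exponential bound, and the exponent of $D$ is optimal up to a constant factor. As an application, consistency, perfect ideal membership and the computation of difference Chow forms over $\Q$ are shown to need only singly exponential time.
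\end{abstract}

\section{Introduction}

B\'ezout's inequality says that equations of degree $D$ in $n$ unknowns define a variety of degree at most $D^n$. Most quantitative results of elimination theory rest on it, including the singly exponential algorithms for the Chow form \cite{JKSS}.

For differential equations, Hrushovski and Pillay \cite{HP} obtained a doubly exponential analogue, and Binyamini \cite{Bin} reduced it to a singly exponential one. For difference equations, the basic estimate comes from Hrushovski's work on the Manin--Mumford conjecture \cite[Proposition 2.2.1]{Hr}. If $S$ is a variety over a difference closed field, then the Zariski closure of $\{a:(a,\sigma a,\ldots,\sigma^sa)\in S\}$ has degree at most
\begin{equation}\label{eq-hr}
(\deg S)^{2^{\dim S}}.
\end{equation}
(Hrushovski works in a product of projective spaces and adds up the multidegrees.) To our knowledge, no singly exponential bound was known. On the algorithmic side, there are the characteristic set method of Gao, Luo and Yuan \cite{GLY} and the primitive recursive decision procedure of Toma\v si\'c \cite{To}. The bounds of \cite{OPS} concern solutions in sequences, which is a different problem. Li and Li \cite{LL} developed the generic intersection theory of difference varieties and introduced the difference Chow form and the difference degree. They asked for an efficient algorithm to compute this form.

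In this paper, we treat arbitrary intersections. Let $\Sigma$ be a system in $n$ unknowns, of order at most $s\ge1$ and degree at most $D\ge1$, and put
\begin{equation}\label{eq-N}
N=n(ns+s+2),\qquad \Delta=(2N^3)^{2N}D .
\end{equation}
We show that the Zariski closure of the solutions has degree at most $\Delta^{2N}$ in every characteristic (Theorem~\ref{th-closure}). In the setting of (\ref{eq-hr}), with $m=\dim S\geq1$, this gives the bound
\[(2m)^{O(m^4)}(\deg S)^{O(m^2)}\]
(Corollary~\ref{cor-hr}). In characteristic zero, we prove that
\[\sum_V\deg F_V\le\Delta^{4N},\]
where $V$ runs over all irreducible components of $\Sigma$, singular ones included, and $F_V$ is the difference Chow form of $V$ (Theorem~\ref{th-bezout}). There are systems with exactly $D^{s\lfloor(n+1)^2/4\rfloor}$ solutions. So the exponent of $D$ has the right order of magnitude, which is larger than in the differential case. The proofs also yield a singly exponential algorithm over $\Q$ for the problem of Li and Li (Theorem~\ref{th-alg}).

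The main difficulty is that $\sigma$ may permute the components of a variety. A solution can then be forced into the intersection of two components, and intersecting them repeatedly squares the degree each time. We overcome this in three steps. Firstly, we separate components by polynomials whose degree is linear in that of the given equations. For this we compare the bounds of Chardin \cite{Ch} and Chardin--Philippon \cite{CP} for Hilbert functions. This comparison is a known device in diophantine and incidence geometry \cite{AV,Ma,Wa}; we use it with multiplicities and weights. Secondly, we prolong the system instead of eliminating variables, and show that a difference kernel appears within $ns+1$ prolongations. Finally, we reach the singular components by constructing solutions in formal power series.

The paper is arranged as follows. Section 2 collects preliminaries. In section 3, we construct regular systems of small degree. The Zariski closure of the solutions is bounded in section 4, and the B\'ezout theorem for all components is proved in section 5. Section 6 contains the algorithm, and section 7 lists some remaining problems.

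\section{Preliminaries}

Throughout, $(\F,\sigma)$ is a perfect inversive difference field. We refer to \cite{Cohn} for basic difference algebra.

\subsection{Degrees of algebraic varieties}

Algebraic varieties are reduced, affine and defined over $\F$, and irreducibility is meant over $\F$. Points have coordinates in extension fields of $\F$. We write $Z(P)$ for the zero set of $P$, and $I(X)_{\le E}$ for the space of polynomials of degree at most $E$ that vanish on $X$. A set of polynomials is identified with its $\F$-linear span. The local dimension $\dim_aX$ is the largest dimension of a component of $X$ through $a$. The degree of $X$ is the sum of the degrees of all its components over $\overline\F$.

We use the following facts freely \cite{He,HS}. One has $\deg(X\cap X')\le\deg X\deg X'$. Taking the closure of a linear image does not increase the degree. Every $X$ is the zero set of $I(X)_{\le\deg X}$. If $P$ has degree at most $\delta\ge1$ in $\nu$ variables, then $\deg Z(P)\le\delta^\nu$. We also need Chardin's bound \cite{Ch}: if $X$ has pure dimension $m$, then
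\begin{equation}\label{eq-chardin}
\dim_\F\big(\F[x]_{\le E}/I(X)_{\le E}\big)\le\binom{E+m}{m}\deg X .
\end{equation}

\subsection{Difference varieties and kernels}

Let $\Y=(y_1,\ldots,y_n)$ be difference indeterminates. We write $a^{(i)}=\sigma^ia$ and $a^{[t]}=(a,\ldots,a^{(t)})$. For $G\subset\F\{\Y\}$, put $G^{[t]}=G\cup\sigma G\cup\cdots\cup\sigma^tG$. Solutions of $\Sigma\subset\F\{\Y\}$ are taken in difference overfields of $\F$. They form the difference variety $\V(\Sigma)$. Its finitely many irreducible components correspond to the minimal reflexive prime difference ideals containing $\Sigma$.

If $V$ is irreducible with generic point $a$, let $V_t\subset\A^{n(t+1)}$ be the algebraic locus of $a^{[t]}$. For large $t$ we have $\dim V_t=d(t+1)+h$, where $d$ is the {\em dimension} and $h$ the {\em order} of $V$.

The coordinates of $\A^{n(t+1)}$ form the {\em blocks} $\Y^{(0)},\ldots,\Y^{(t)}$. Given $X\subset\A^{n(t+1)}$, project it to the blocks $i,\ldots,i+r$, take the closure, and apply $\sigma^{-i}$ to the coefficients of its equations. We denote the result by
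\[X\win ir\subset\A^{n(r+1)} .\]
Clearly $(X\win ir)\win{i'}{r'}=X\win{i+i'}{r'}$. If $a^{[t]}\in X$, then $a^{[r]}\in X\win ir$. If $f$ has order at most $r$ and $\sigma^if$ vanishes on $X$, then $f$ vanishes on $X\win ir$.

A {\em kernel} of order $s\ge1$ is an irreducible $W\subset\A^{n(s+1)}$ with $W\win0{s-1}=W\win1{s-1}$. This common variety $U$ is its {\em base}. Put $e=\dim W-\dim U$. A {\em principal realization} of $W$ is an irreducible difference variety $V$ with $V_s=W$ and $\dim V_t=\dim W+e(t-s)$ for all $t\ge s$. The next lemma belongs to Cohn's theory of kernels \cite[Chapter 6]{Cohn}.

\begin{lemma}\label{lm-kernel}
A kernel $W$ has at least one and at most $\deg W$ principal realizations.
\end{lemma}

\begin{proof}
A free compositum of the function fields of $W$ and $\sigma W$ over that of $\sigma U$ defines a kernel of order $s+1$, with base $W$ and dimension $\dim W+e$. Repeat this construction. The union of the resulting prime ideals is a reflexive prime difference ideal, and it defines a principal realization.

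Choose $e$ of the unknowns, denoted by $z$, such that $z^{(s)}$ is a transcendence basis of $\F(W)$ over $\F(U)$. For a principal realization $V$, put $K_t=\F(V_t)$. For $t\ge s$, the degree $q_t=[K_t:K_{t-1}(z^{(t)})]$ is finite and $z^{(t)}$ is algebraically independent over $K_{t-1}$. The algebra
\[K_t(z^{(t+1)})\otimes_{\sigma(K_{t-1}(z^{(t)}))}\sigma(K_t)\]
depends only on $V_t$ and has dimension $q_t$ over $K_t(z^{(t+1)})$. The field $K_{t+1}$ is its quotient by a maximal ideal, and this ideal determines $V_{t+1}$. Hence the sum of the $q_t$ over the distinct varieties $V_t$ does not increase with $t$. For $t=s$ the sum is $q_s\le\deg W$. So at most $\deg W$ varieties $V_t$ occur for each $t$, and the lemma follows.
\end{proof}

\subsection{The difference Chow form}

Suppose that $\F$ has characteristic zero. Let $V$ be irreducible of dimension $d$ and order $h$, with generic point $a$. Take new difference indeterminates $u_{ij}$ ($0\le i\le d$, $1\le j\le n$) and put $u_{i0}=-\sum_ju_{ij}a_j$. By \cite[Lemma 6.1 and Theorem 6.13]{LL}, the algebraic relations over $\F$ among the $u_{ij}^{(k)}$ with $0\le j\le n$ and $k\le h$ are generated by one irreducible polynomial $F_V$, the {\em difference Chow form}. In particular, $F_V$ is determined by $d$, $h$ and $V_h$. Its total degree is $d+1$ times the difference degree of $V$ defined in \cite{LL}.

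The hypersurface $F_V=0$ is the closure of the projection of the incidence variety. The latter is cut out by $(d+1)(h+1)$ quadrics in the product of $V_h$ with an affine space. Therefore
\begin{equation}\label{eq-chow}
\deg F_V\le2^{(d+1)(h+1)}\deg V_h .
\end{equation}

\section{Regular systems of small degree}

This section does not involve $\sigma$. We work in $\F[x_1,\ldots,x_\nu]$, where $\nu\le N$ and $N\ge4$. The letter $\delta$ denotes a positive integer, and logarithms are to base $2$. The first lemma is a form of the interpolation theorem of \cite{CP}. We prove it because we need it for nonreduced schemes.

\begin{lemma}\label{lm-interp}
Let $K$ be a field and let $P\subset K[z_1,\ldots,z_c]$ have degree at most $\delta$. The product of the local rings of $K[z]/(P)$ at its isolated points is spanned by the polynomials of degree at most $c\delta$.
\end{lemma}

\begin{proof}
We may assume that $c\ge1$ and that $K$ is algebraically closed. The isolated points of $Z(P)$ remain isolated in the zero set of $c$ general linear combinations $g_1,\ldots,g_c$ of $P$. Let $\Gamma$ be the part of the scheme $g_1=\cdots=g_c=0$ supported at these points. It suffices to prove the spanning statement for $\OO_\Gamma$.

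Homogenize the $g_i$ to degree $\delta$, and let $\mathcal K$ be their Koszul complex on $\mathbb P^c$, twisted by $c\delta$. Its terms are sums of sheaves $\OO((c-i)\delta)$ with $0\le i\le c$, which have no higher cohomology. So the hypercohomology $\mathbb H^0(\mathcal K)$ is a quotient of $H^0(\OO(c\delta))$. The map $\mathcal K\to\OO_\Gamma(c\delta)$ is a quasi-isomorphism near $\Gamma$. By excision, the composition
\[\mathbb H^0_\Gamma(\mathcal K)\longrightarrow\mathbb H^0(\mathcal K)\longrightarrow H^0(\OO_\Gamma(c\delta))\]
is an isomorphism. Hence $H^0(\OO(c\delta))$ maps onto $H^0(\OO_\Gamma(c\delta))$.
\end{proof}

Let $P$ have degree at most $\delta$, and let $\X$ be a nonempty union of $m$-dimensional components of $Z(P)$. Put
\[G(\X)=I(\X)_{\le E},\qquad E=2N^2\delta .\]
Then $P\subset G(\X)$. For each $m$-dimensional component $X$ of $Z(P)$, let $\ell_X$ be the length of $\F[x]/(G(\X))$ at the generic point of $X$. It is finite, and it is zero exactly when $X\not\subset Z(G(\X))$.

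\begin{lemma}\label{lm-length}
We have $\sum_X\ell_X\deg X\le\frac87\deg\X$, where $X$ runs over all $m$-dimensional components of $Z(P)$.
\end{lemma}

\begin{proof}
Denote the sum by $b$ and put $c=\nu-m$. Since $\F$ is perfect, we may replace it by $\overline\F$. After a general linear change of coordinates, each $\F(X)$ has degree $\deg X$ over $K=\F(x_1,\ldots,x_m)$. Let $B$ be the product of the localizations of $\F[x]/(G(\X))$ at the generic points of the $X$. Then $\dim_KB=b$.

These generic points are isolated points of $K[x_{m+1},\ldots,x_\nu]/(P)$. By Lemma~\ref{lm-interp}, $B$ has a $K$-basis consisting of monomials in $x_{m+1},\ldots,x_\nu$ of degree at most $c\delta$. Multiply them by all monomials in $x_1,\ldots,x_m$ of degree at most $E-c\delta$. The products have degree at most $E$ and are $\F$-linearly independent in $B$. Hence they are independent modulo $I(\X)_{\le E}$, and (\ref{eq-chardin}) gives
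\[b\binom{E-c\delta+m}{m}\le\binom{E+m}{m}\deg\X .\]
Since $mc\le N^2/4$, the ratio of the two binomial coefficients is
\[\prod_{i=1}^m\Big(1-\frac{c\delta}{E+i}\Big)\ge1-\frac{mc\delta}{E}\ge\frac78 .\qedhere\]
\end{proof}

A {\em weighted family} is a finite nonempty family $A$ of points with positive weights. We write $w(A)$ for its total weight.

\begin{lemma}\label{lm-select}
Let $A$ be a weighted family of points of $Z(P)$, all of local dimension $m$. There are a union $\X$ as above and a subfamily $A'$ with
\[w(A')\ge\frac{w(A)}{20N\log(2\delta)}\]
such that $\sum_{X\ni a}\ell_X=1$ for every $a\in A'$. If $A$ is a single point, $\X$ can be taken irreducible.
\end{lemma}

\begin{proof}
Put $A_1=A$. As long as $A_i$ is nonempty, choose an $m$-dimensional component $X_i$ that maximizes $w(A_i\cap X_i)/\deg X_i$. Call this maximum $\rho_i$, and put $A_{i+1}=A_i\setminus X_i$. The $X_i$ are distinct, and $w(A)\ge\rho_1\ge\rho_2\ge\cdots>0$.

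Since $\deg Z(P)\le\delta^N$, the steps with $\rho_i\le w(A)/(2\delta^N)$ remove at most half of the weight. The other $\rho_i$ lie in at most $5N\log(2\delta)$ intervals of the form $(\frac45\rho,\rho]$. For one of these intervals, the family $A_0$ of points removed at the corresponding steps has weight at least $w(A)/(10N\log(2\delta))$. Let $\X$ be the union of the $X_i$ chosen at these steps. Then $w(A_0)\ge\frac45\rho\deg\X$.

By maximality at the first of these steps, $w(A_0\cap X)\le\rho\deg X$ for every $m$-dimensional component $X$. So Lemma~\ref{lm-length} gives
\[\sum_{a\in A_0}w(a)\sum_{X\ni a}\ell_X\le\rho\sum_X\ell_X\deg X\le\frac87\rho\deg\X\le\frac{10}7w(A_0).\]
Each inner sum on the left is a positive integer. Hence it equals $1$ on a subfamily $A'$ of weight at least $w(A_0)/2$. If $A$ is a single point, there is only one step.
\end{proof}

\begin{definition}
Let $\C$ be a collection of sets of variables that includes the set of all variables. A system $G$ is {\em $\C$-regular} at $a\in Z(G)$ if $Z(G)$ has a component $X$ through $a$ such that

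1) the Jacobian matrix of $G$ has rank $\nu-\dim X$ at the generic point of $X$;

2) for each $C\in\C$, the submatrix $\partial G/\partial C$ has the same rank at $a$ as at the generic point of $X$.
\end{definition}

In this situation the Jacobian criterion shows that $X$ is smooth at $a$ and that $G$ generates its ideal near $a$. In particular, {\em $X$ is the only component of $Z(G)$ through $a$}. We can now give the main result of this section.

\begin{theorem}\label{th-step}
Suppose that $|\C|\le2N$, and that $P$ has degree at most $\delta$ and vanishes on a weighted family $A$. There are a subfamily $A^*$ with
\[w(A^*)\ge\frac{w(A)}{60N^4\log(2\delta)}\]
and a system $G\supset P$ of degree at most $2N^3\delta$, vanishing on $A^*$, such that either

{\rm(a)} $G$ is $\C$-regular at every $a\in A^*$, or

{\rm(b)} $\dim_aZ(G)<\dim_aZ(P)$ for every $a\in A^*$.

\noindent If $A$ is a single point, one can take $G=G(X)$ for a component $X$ of $Z(P)$, enlarged in case {\rm(b)} by all minors of one size of one matrix $\partial G(X)/\partial C$.
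\end{theorem}

\begin{proof}
At the cost of a factor $N+1$ in the weight, we may assume that all points have the same local dimension $m$. Apply Lemma~\ref{lm-select} and put $G'=G(\X)$. Let $a\in A'$. Every $m$-dimensional component of $Z(G')$ through $a$ is a component of $Z(P)$. So there is exactly one, say $X_a$, and $G'$ defines a reduced scheme at its generic point. As $\F$ is perfect, condition 1) holds for $X_a$.

If condition 2) fails at $a$, choose $C\in\C$ such that the rank $r$ of $\partial G'/\partial C$ at $a$ is smaller than its generic rank on $X_a$, and label $a$ by $(C,r)$. Here $0\le r<N$. Counting the unlabelled points as one class, we have divided $A'$ into at most $2N^2+1$ classes. Let $A^*$ be a heaviest class.

If $A^*$ is the unlabelled class, take $G=G'$. If it has label $(C,r)$, add to $G'$ all minors of size $r+1$ of $\partial G'/\partial C$. They have degree at most $NE$ and vanish on $A^*$. For each $a\in A^*$, one of them does not vanish on $X_a$, so (b) holds. The weight estimate follows from $20N(N+1)(2N^2+1)\le60N^4$.
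\end{proof}

\section{The Zariski closure of a difference variety}

From now on, $\Sigma\subset\F\{\Y\}$ has order at most $s\ge1$ and degree at most $D\ge1$. Define $N$ and $\Delta$ by (\ref{eq-N}), and put
\[J=ns+1,\qquad\kappa=60N^4\log(2\Delta).\]
Then $N=n(s+J+1)\ge J+2\ge4$. Moreover $\Delta^{1/4}\ge16N^5$ and $\Delta^{1/4}\ge4\log(2\Delta)$, so that
\begin{equation}\label{eq-kappa}
(N\kappa)^2\le\Delta .
\end{equation}
For $0\le j\le J$, let $\C_j$ consist of the set $\Y^{[s+j]}$ and the complements in it of all sets of $s$ or $s+1$ consecutive blocks. Then $|\C_j|\le2j+4\le2N$.

\begin{definition}
A {\em regular prolongation} of $\Sigma$ at a solution $a$ is a sequence of systems $G_j\subset\F[\Y^{[s+j]}]$, $0\le j\le J$, of degree at most $\Delta$, such that
\[\Sigma\subset G_0,\qquad G_j\cup\sigma G_j\subset G_{j+1}\quad(j<J),\]
and each $G_j$ is $\C_j$-regular at $a^{[s+j]}$. We denote by $X_j$ the unique component of $Z(G_j)$ through $a^{[s+j]}$.
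\end{definition}

\begin{lemma}\label{lm-prolong}
Every weighted family $A$ of solutions of $\Sigma$ has a subfamily of weight at least $\kappa^{-2N}w(A)$ whose members have a common regular prolongation.
\end{lemma}

\begin{proof}
Start with $j=0$, $P=\Sigma$ and $\delta=D$. Apply Theorem~\ref{th-step} to $\C_j$ and the points $a^{[s+j]}$. Replace $A$ by $A^*$ and $\delta$ by $2N^3\delta$. In case (b), repeat with $P=G$. In case (a), put $G_j=G$. Then stop if $j=J$, and otherwise repeat with $j+1$ and $P=G\cup\sigma G$.

Follow the local dimension of $Z(P)$ at a surviving point. It starts at no more than $n(s+1)$. Theorem~\ref{th-step} never raises it, and lowers it in case (b). Passing from $j$ to $j+1$ raises it by at most $n$, since $Z(G\cup\sigma G)\subset Z(G)\times\A^n$. So case (b) occurs at most $n(s+1)+nJ=N$ times. Case (a) occurs at most $J+1\le N$ times. Thus the process stops after at most $2N$ steps. All degrees stay at most $\Delta$, and each step divides the weight by at most $\kappa$.
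\end{proof}

The next lemma finds a kernel inside any regular prolongation.

\begin{lemma}\label{lm-stall}
Given a regular prolongation at $a$, there are $j<J$ and $0\le i\le j+1$ with the following properties.

$1)$ $X_j\win i{s-1}=X_{j+1}\win i{s-1}=X_{j+1}\win{i+1}{s-1}$.

$2)$ $W=X_{j+1}\win is$ is a kernel that contains $a^{[s]}$ and on which $\Sigma$ vanishes.

$3)$ Let $t\ge s$, and let $H$ be a component of $Z(G_J^{[t-s]})\subset\A^{n(t+J+1)}$ through $a^{[t+J]}$. Then $T=H\win it$ contains $a^{[t]}$, and $T\win ls\subset W$ for $0\le l\le t-s$.
\end{lemma}

\begin{proof}
For every $j<J$, the varieties $X_{j+1}\win0{s+j}$ and $X_{j+1}\win1{s+j}$ are irreducible subsets of $Z(G_j)$ through $a^{[s+j]}$. So both lie in $X_j$. Consequently
\begin{equation}\label{eq-incl}
X_{j+1}\win i{s-1}\cup X_{j+1}\win{i+1}{s-1}\subset X_j\win i{s-1}\qquad(0\le i\le j+1).
\end{equation}
Put $\mu_j=\min_i\dim X_j\win i{s-1}$. Then $ns\ge\mu_0\ge\cdots\ge\mu_J\ge0$. As $J=ns+1$, there is $j<J$ with $\mu_j=\mu_{j+1}$. Choose $i$ attaining $\mu_j$. The three irreducible varieties in (\ref{eq-incl}) then have the same dimension, which proves 1). Assertion 2) follows, since $\sigma^i\Sigma\subset G_{j+1}$.

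For 3), note that $\sigma^lG_{j+1}$ vanishes on $H$. So $H\win l{s+j+1}$ is an irreducible subset of $Z(G_{j+1})$ through $a^{[s+j+1]}$, and it lies in $X_{j+1}$. Hence $T\win ls=H\win{i+l}s\subset W$.
\end{proof}

\begin{lemma}\label{lm-count}
Let $t\ge s$, and let $A$ be a finite set of solutions such that the loci $T_a$ of the points $a^{[t]}$ are distinct. Suppose that, for every $a\in A$ and every regular prolongation at $a$, the variety $T$ of Lemma~\ref{lm-stall} equals $T_a$. Then
\[\sum_{a\in A}\deg T_a\le N\kappa^{2N}\Delta^{N+n(t-s)}\le\Delta^{2N+n(t-s)} .\]
\end{lemma}

\begin{proof}
Give $a$ the weight $\deg T_a$ and apply Lemma~\ref{lm-prolong}. For $a$ in the resulting subfamily, $T_a=H\win it$ for some $i\le J$ and some component $H$ of the fixed variety $Z(G_J^{[t-s]})$. This variety has degree at most $\Delta^{N+n(t-s)}$, and different $a$ give different pairs $(H,i)$. So the subfamily has weight at most $(J+1)\Delta^{N+n(t-s)}$. This proves the first inequality. The second follows from (\ref{eq-kappa}).
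\end{proof}

Let $\Cl(\Sigma)=\bigcup_VV_s$, where $V$ runs over the components of $\V(\Sigma)$. It is the Zariski closure of the set of points $a^{[s]}$ with $a\in\V(\Sigma)$. The lemmas above give our first main theorem.

\begin{theorem}\label{th-closure}
In every characteristic,
\[\deg\Cl(\Sigma)\le N\kappa^{2N}\Delta^N\le\Delta^{2N}.\]
In particular, if $\Cl(\Sigma)$ is finite, then $\Sigma$ has at most $\Delta^{2N}$ solutions in any difference overfield of $\F$.
\end{theorem}

\begin{proof}
For each component of $\Cl(\Sigma)$, choose a solution $a$ such that this component is the locus $T_a$ of $a^{[s]}$. Lemma~\ref{lm-stall} with $t=s$ gives $T_a\subset T\subset W$. By Lemma~\ref{lm-kernel}, $W$ has a principal realization, and this lies in $\V(\Sigma)$. So $W\subset\Cl(\Sigma)$. Since $W$ is irreducible, $T_a=T=W$. Now apply Lemma~\ref{lm-count}.
\end{proof}

As in (\ref{eq-hr}), the bound can be made independent of the ambient space. A difference field is {\em difference closed} if it is existentially closed.

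\begin{cor}\label{cor-hr}
Let $\F$ be difference closed, and let $S\subset\A^{n(s+1)}$ be a variety of dimension $m$. Let $\Omega$ be the Zariski closure of $\{a\in\F^n:a^{[s]}\in S\}$. With $M=(2m+1)(2m+4)$,
\[\deg\Omega\le(2M^3)^{4M^2}(\deg S)^{2M}.\]
\end{cor}

\begin{proof}
Take $a^{[s-1]}$ as the new unknown and embed $S$ linearly in $\A^{ns}\times\A^{ns}$. This reduces the statement to the case $s=1$. The variety $X=S\win00\cup S\win10$ has dimension at most $m$ and contains $\Omega$. A general linear map $\lambda:\A^n\to\A^{2m+1}$ is finite and injective on $X$, and satisfies $\deg\lambda(\Omega)=\deg\Omega$. Then $S'=(\lambda\times\sigma\lambda)(S)$ is closed, and it is defined by a first order system $\Sigma'$ of degree at most $\deg S$.

Suppose that $(b,\sigma b)\in S'(\F)$ is the image of $(a,a')\in S(\F)$. The points $a$ and $\sigma^{-1}a'$ of $X$ are both mapped to $b$, so $a'=\sigma a$. Hence $\lambda(\Omega)$ is the closure of the solutions of $\Sigma'$ in $\F$. As $\F$ is difference closed, this closure is $\Cl(\Sigma')\win00$. Apply Theorem~\ref{th-closure} to $\Sigma'$, for which $N=M$.
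\end{proof}

\begin{example}\label{ex-lower}
Let $D\ge2$. Write $n+1=p+q$ with $pq=\lfloor(n+1)^2/4\rfloor$. Take the $n$ unknowns $x_1,\ldots,x_p,v_2,\ldots,v_q$, and put $v_1=x_{p+1}=x_1$. Consider the system
\[x_l^{(s)}=x_{l+1}\ \ (1\le l\le p),\qquad v_{l+1}=v_l^D\ \ (1\le l<q),\qquad x_1^{(1)}=v_q^D .\]
A solution is determined by $x_1$, subject to $\sigma x_1=x_1^{D^q}$ and $\sigma^{ps}x_1=x_1$. These conditions imply $x_1^Q=x_1$, where $Q=D^{spq}$. Let $\varepsilon$ be a primitive root of unity of order $Q-1$, and let $\F=\Q(\varepsilon)$ with $\sigma\varepsilon=\varepsilon^{D^q}$. Then every root of $x_1^Q=x_1$ gives a solution. So there are exactly $D^{s\lfloor(n+1)^2/4\rfloor}$ solutions, and each is a component. Since $N\le4n^2s$, the exponent of $D$ in Theorem~\ref{th-closure} is optimal up to an absolute factor. The same is true for parts 2) and 4) of Theorem~\ref{th-bezout} below.
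\end{example}

\section{B\'ezout theorem for all components}

Theorem~\ref{th-closure} does not see a component $V$ if $V_s$ is properly contained in $V'_s$ for another component $V'$. In this section $\F$ has characteristic zero, and we use the rank conditions to reach these components as well. We need two lemmas. The first is the formal constant rank theorem.

\begin{lemma}\label{lm-rank}
Let $G\subset\F[x_1,\ldots,x_\nu]$ be $\C$-regular at $a\in L^\nu$, with component $X$. Let $\m$ be the maximal ideal of the regular local ring $R=L[[x-a]]/(G)$. Let $\omega$ be a set of variables whose complement lies in $\C$. Among the {\em centered variables} $u-u(a)$, $u\in\omega$, choose a maximal tuple $v$ that is linearly independent in $\m/\m^2$. Then $|v|$ is the dimension of the projection of $X$ to the coordinates $\omega$, and every $u\in\omega$ lies in the subring $L[[v]]$ of $R$.
\end{lemma}

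\begin{proof}
Let $C$ be the complement of $\omega$. Both at $a$ and at the generic point, the kernel of the projection on the tangent space of $X$ is the kernel of $\partial G/\partial C$. So the differential of the projection has the same rank at these two points. At $a$ this rank is $|v|$. At the generic point it is the dimension of the image, as the characteristic is zero.

Extend $v$ to a regular system of parameters $(v,v')$ of $R$. The variables occurring in $v$ are algebraically independent on $X$, so they form a transcendence basis for the image. Hence each $u\in\omega$ is algebraic over $L(v)$ in $R=L[[v,v']]$. Differentiating its minimal equation gives $\partial u/\partial v'=0$, so $u\in L[[v]]$.
\end{proof}

\begin{lemma}\label{lm-formal}
Let $a$ be a generic point of a component $V$ of $\V(\Sigma)$. For any regular prolongation at $a$, let $W$ and $T$ be as in Lemma~\ref{lm-stall}. Then $V$ is a principal realization of $W$, and $T=V_t$.
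\end{lemma}

\begin{proof}
Let $i,j$ be as in Lemma~\ref{lm-stall}. Let $\mu$ be the dimension of the base of $W$, and put $e=\dim W-\mu$. We shall construct a solution that specializes to $a$ and has large transcendence degree.

Let $L$ be the inversive closure of $\F\langle a\rangle$, and put
\[R_k=L[[\Y^{[s+k]}-a^{[s+k]}]]/(G_k)\qquad(k=j,j+1).\]
Since $G_j\cup\sigma G_j\subset G_{j+1}$, there are two local homomorphisms $R_j\to R_{j+1}$. One fixes $L$ and the variables. The other acts by $\sigma$ on $L$ and shifts each variable to the next block.

By Lemma~\ref{lm-rank}, there is a $\mu$-tuple $v$ of centered variables from the blocks $i,\ldots,i+s-1$ such that every variable $u$ of these blocks is a power series $g_u(v)$ in $R_j$. Let $v^+$ be the shifted tuple of centered variables. Applying the two homomorphisms, we obtain
\begin{equation}\label{eq-series}
u=g_u(v),\qquad u^{(1)}=g_u^\sigma(v^+)\qquad\hbox{in }R_{j+1},
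\end{equation}
where $g^\sigma$ is obtained by applying $\sigma$ to the coefficients of $g$. Let $\m$ be the maximal ideal of $R_{j+1}$. By Lemma~\ref{lm-stall}, 1) and Lemma~\ref{lm-rank}, the centered variables of the blocks $i,\ldots,i+s-1$ span a $\mu$-dimensional subspace of $\m/\m^2$. So do those of the blocks $i+1,\ldots,i+s$. It follows from (\ref{eq-series}) that each of $v$ and $v^+$ is linearly independent in $\m/\m^2$.

Apply Lemma~\ref{lm-rank} to the blocks $i,\ldots,i+s$. It gives an $e$-tuple $z_0$ of centered variables from block $i+s$ such that the power series ring $O_0=L[[v,z_0]]\subset R_{j+1}$ contains all variables of these blocks. In particular, $v^+$ is part of a regular system of parameters of $O_0$.

Take new $e$-tuples of indeterminates $z_1,z_2,\ldots$, and put $O_r=L[[v,z_0,\ldots,z_r]]$. Define local homomorphisms $\theta:O_r\to O_{r+1}$ by
\[\theta|_L=\sigma,\qquad\theta(v)=v^+,\qquad\theta(z_l)=z_{l+1}.\]
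They are injective, because $(v^+,z_1,\ldots,z_{r+1})$ is part of a regular system of parameters of $O_{r+1}$. So $O=\bigcup_rO_r$ is a domain with an injective endomorphism $\theta$. Taking constant terms is a difference homomorphism $O\to L$.

Let $c\in O_0^n$ be the image of block $i$. By (\ref{eq-series}), $\theta^lc$ is the image of block $i+l$ for $0\le l\le s$. In the inversive closure of the fraction field of $O$, put $b=\theta^{-i}c$. For $f\in\F\{\Y\}$, the element $\theta^i(f(b))$ lies in $O$ and has constant term $\sigma^i(f(a))$. For $f\in\Sigma$, it is the image of $\sigma^if$ in $R_{j+1}$, which is zero. Thus $b$ is a solution of $\Sigma$ that specializes to $a$. Since $V$ is a component, $b$ is also a generic point of $V$.

Up to additive constants in $L$, the entries of $v,z_0,\ldots,z_{t-s}$ are coordinates of $(c,\theta c,\ldots,\theta^tc)$. They are algebraically independent over $L$, so
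\begin{equation}\label{eq-lower}
\dim V_t\ge\mu+e(t-s+1)\qquad(t\ge s).
\end{equation}
As $V_s\subset W$, the case $t=s$ gives $V_s=W$. Each $T\win ls$ lies between $V_s$ and $W$, so it equals $W$. Hence, at a generic point of $T$, the first $s$ blocks have transcendence degree $\mu$, and each later block has transcendence degree $e$ over the $s$ blocks before it. Therefore $\dim T\le\mu+e(t-s+1)$. Since $T$ is irreducible and contains $V_t$, we conclude that $T=V_t$ and that equality holds in (\ref{eq-lower}).
\end{proof}

We are now ready for the B\'ezout theorem.

\begin{theorem}\label{th-bezout}
Let $\F$ be an inversive difference field of characteristic zero. Let $\Sigma\subset\F\{y_1,\ldots,y_n\}$ have order at most $s\ge1$ and degree at most $D\ge1$, and let $N,\Delta$ be given by {\rm(\ref{eq-N})}. Let $V$ run over the irreducible components of $\V(\Sigma)$. Then

$1)$ each $V$ has order at most $ns$;

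$2)$ the number of components is at most $\Delta^{2N}$;

$3)$ $\sum_V\deg V_t\le\Delta^{3N+n(t-s)}$ for every $t\ge s$;

$4)$ $\sum_V\deg F_V\le\Delta^{4N}=(2N^3)^{8N^2}D^{4N}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm-prolong}, every solution has a regular prolongation. So Lemma~\ref{lm-formal} applies to every $V$. In the notation of its proof, $V$ has dimension $e$ and order $\mu-es\le ns$. This is 1), which is a bound of classical type.

By Lemmas~\ref{lm-formal} and \ref{lm-count}, the {\em distinct} varieties $V_t$ have total degree at most $\Delta^{2N+n(t-s)}$. By Lemma~\ref{lm-kernel}, at most $\deg V_s$ components share a given $V_s$. Taking $t=s$ gives 2). Also $\deg V_s\le\deg Z(G_J)\le\Delta^N$. So at most $\Delta^N$ components share a given $V_t$, which gives 3).

Finally, let $V$ have dimension $d$ and order $h$. Then $\deg V_h\le\deg V_{ns}$ and $(d+1)(h+1)\le(n+1)(ns+1)\le N$. By (\ref{eq-chow}), $\deg F_V\le\Delta\deg V_{ns}$. Now 4) follows from 3) with $t=ns$, since $n(ns-s)+1\le N$.
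\end{proof}

\section{Computation of difference Chow forms}

In this section $\F=\Q$ and $D\ge2$. The system $\Sigma$ is finite and has integer coefficients. {\em Singly exponential time} means a number of bit operations bounded by $D^{N^{O(1)}}$ times a polynomial in the input length.

We use the decomposition algorithm of Chistov and Grigoriev \cite{Chi,Gr}. Its input is a system in $\nu$ variables, of degree at most $\delta\ge2$, with integer coefficients of bit length at most $\beta$. It computes the irreducible components over $\Q$ in time polynomial in the input length and $\delta^{\nu^2}$. Each component is given by a generic point with coordinates in a field $\Q(t_1,\ldots,t_m)[\eta]/(\Phi)$. The polynomials in this description have degree at most $\delta^{\nu^{O(1)}}$ and coefficient length at most $\beta\delta^{\nu^{O(1)}}$.

Given such a generic point, the relations of degree at most $E$ among any of its coordinates are the solutions of a linear system over $\Q$. One obtains this system by substituting the point, reducing modulo $\Phi$ and clearing denominators. Its size is $(E\delta)^{\nu^{O(1)}}$. By Cramer's rule, its solution space has a basis with coefficient length at most $\beta(E\delta)^{\nu^{O(1)}}$. It will matter that these bounds are linear in $\beta$.

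\begin{theorem}\label{th-alg}
One can compute in singly exponential time a list of quadruples $(V_{ns},d,h,F_V)$ with the following properties. Each quadruple belongs to an irreducible difference variety $V\subset\V(\Sigma)$ of dimension $d$ and order $h$. The quadruple of every component of $\V(\Sigma)$ occurs in the list.
\end{theorem}

\begin{proof}
Put $t=ns$. The algorithm has three steps.

{\em Step 1.} Build a tree whose nodes are triples $(j,P,\delta)$, with root $(0,\Sigma,D)$. At each node of depth less than $2N$, decompose $Z(P)\subset\A^{n(s+j+1)}$. For each component $X$, compute $G=I(X)_{\le2N^2\delta}$ and do the following.
\begin{itemize}
\item For each $C\in\C_j$ and $1\le r\le|C|$, create a child $(j,G',2N^3\delta)$. Here $G'$ consists of $G$ and all minors of size $r$ of $\partial G/\partial C$.
\item If $j<J$, create the child $(j+1,G\cup\sigma G,2N^3\delta)$. If $j=J$, record $G$.
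\end{itemize}

{\em Step 2.} For each recorded $G$, each component $H$ of $Z(G^{[t-s]})$ and each $i\le J$, compute $T=H\win it$. Put $d=\dim T-\dim T\win0{t-1}$ and $h=\dim T-d(t+1)$. Keep $T$ if it is a kernel of order $t$, $\Sigma$ vanishes on it, and $h\le t$.

{\em Step 3.} For each $T$ kept, let $(a_j^{(k)})$ be a generic point of $T\win0h$. Form $u_{i0}^{(k)}=-\sum_ju_{ij}^{(k)}a_j^{(k)}$ for $i\le d$ and $k\le h$. Compute a nonzero relation $F$ of least degree among all the $u_{ij}^{(k)}$, and output $(T,d,h,F)$.

\smallskip
Each $T$ kept has a principal realization $V$ by Lemma~\ref{lm-kernel}. This $V$ lies in $\V(\Sigma)$ and has dimension $d$ and order $h$. Since $V_h=T\win0h$, we have $F=F_V$. Conversely, let $a$ be a generic point of a component $V$. Run the proof of Lemma~\ref{lm-prolong} with $A=\{a\}$. By the last assertion of Theorem~\ref{th-step}, it follows a branch of the tree, so its final system $G_J$ is recorded. By Lemma~\ref{lm-formal}, $V_t$ is computed in Step 2. It is kept, by Theorem~\ref{th-bezout}, 1). This proves correctness.

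Every system in the tree has at most $N$ variables and degree at most $\Delta$. A node has at most $(2N^2+1)\Delta^N$ children, so the tree has $\Delta^{O(N^2)}$ nodes. Passing to a child multiplies the coefficient length by at most $D^{N^{O(1)}}$. As the depth is at most $2N$, the total growth factor is again $D^{N^{O(1)}}$.

In Steps 2 and 3, all varieties have degree $\Delta^{O(N)}$ and lie in spaces of dimension $N^{O(1)}$; for the hypersurface $F=0$, use (\ref{eq-chow}). Each is cut out by its relations of degree $\Delta^{O(N)}$. So the projections, their dimensions, the equality tests and $F$ are obtained by the decomposition and linear algebra described above. The total time is singly exponential.
\end{proof}

The list may contain entries that do not come from components. This does not affect the following applications.

\begin{cor}
The following problems can be solved in singly exponential time.

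$1)$ Decide whether $\Sigma$ has a solution in a difference field of characteristic zero.

$2)$ Decide whether a given $f$ of order at most $s$ and degree at most $D$ lies in the perfect difference ideal generated by $\Sigma$.

$3)$ Given that $\V(\Sigma)$ is irreducible, compute its dimension, its order and its difference Chow form.

\noindent Moreover, satisfiability of quantifier-free formulas in difference fields of characteristic zero is in {\rm EXPTIME}.
\end{cor}

\begin{proof}
For 1), test whether the list is nonempty. A polynomial $f$ lies in the perfect ideal exactly when it vanishes on $\V(\Sigma)$ \cite{Cohn}. So 2) follows by applying 1) to $\Sigma\cup\{y_{n+1}f-1\}$. For 3), take the entry with the lexicographically largest $(d,h)$. This is correct because a proper irreducible subvariety $V'\subset V$ has $\dim V'_r<\dim V_r$ for all large $r$.

For the last assertion, run through the assignments of truth values to the atoms that make the formula true. Introduce an unknown for each subterm and for the inverse of each quantity required to be nonzero. Each assignment then becomes a system with $s=1$, $D=2$ and linearly many unknowns, to which 1) applies.
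\end{proof}

\section{Conclusion}

We have shown that the Zariski closure of a difference variety has singly exponential degree in every characteristic. In characteristic zero, the same holds for the number of components and for the degrees of their difference Chow forms. The exponent of $D$ in these bounds has the optimal order $n^2s$. Over $\Q$, the construction gives a singly exponential algorithm for difference Chow forms.

Several problems remain. For fixed $n$ and $s$, Theorem~\ref{th-closure} gives $D^{N+o(1)}$ as $D\to\infty$, while Example~\ref{ex-lower} gives about $D^{n^2s/4}$. It would be interesting to find the exact exponent, and to know whether the factor $N^{O(N^2)}$ can be reduced to $2^{O(N)}$.

Lemma~\ref{lm-rank} fails for inseparable projections. So our proof of Theorem~\ref{th-bezout} does not cover positive characteristic.

Finally, the existence of difference Chow varieties, also raised in \cite{LL}, is not treated here.

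\begin{thebibliography}{99}

\bibitem{AV} F. Amoroso and E. Viada. Small points on subvarieties of a torus. {\em Duke Math. J.} 150 (2009), 407--442.

\bibitem{Bin} G. Binyamini. Bezout-type theorems for differential fields. {\em Compos. Math.} 153 (2017), 867--888.

\bibitem{Ch} M. Chardin. Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique. {\em Bull. Soc. Math. France} 117 (1989), 305--318.

\bibitem{CP} M. Chardin and P. Philippon. R\'egularit\'e et interpolation. {\em J. Algebraic Geom.} 8 (1999), 471--481; erratum, 11 (2002), 599--600.

\bibitem{Chi} A. L. Chistov. Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time. {\em J. Soviet Math.} 34 (1986), 1838--1882.

\bibitem{Cohn} R. M. Cohn. {\em Difference Algebra}. Interscience, New York, 1965.

\bibitem{GLY} X. S. Gao, Y. Luo and C. M. Yuan. A characteristic set method for ordinary difference polynomial systems. {\em J. Symbolic Comput.} 44 (2009), 242--260.

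\bibitem{Gr} D. Yu. Grigoriev. Factorization of polynomials over a finite field and the solution of systems of algebraic equations. {\em J. Soviet Math.} 34 (1986), 1762--1803.

\bibitem{He} J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. {\em Theoret. Comput. Sci.} 24 (1983), 239--277.

\bibitem{HS} J. Heintz and C. P. Schnorr. Testing polynomials which are easy to compute. {\em Proc. STOC 1980}, 262--272.

\bibitem{Hr} E. Hrushovski. The Manin--Mumford conjecture and the model theory of difference fields. {\em Ann. Pure Appl. Logic} 112 (2001), 43--115.

\bibitem{HP} E. Hrushovski and A. Pillay. Effective bounds for the number of transcendental points on subvarieties of semi-abelian varieties. {\em Amer. J. Math.} 122 (2000), 439--450.

\bibitem{JKSS} G. Jeronimo, T. Krick, J. Sabia and M. Sombra. The computational complexity of the Chow form. {\em Found. Comput. Math.} 4 (2004), 41--117.

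\bibitem{LL} W. Li and Y. H. Li. Difference Chow form. arXiv:1308.2469, 2013.

\bibitem{Ma} C. Mart\'{\i}nez. The number of maximal torsion cosets in subvarieties of tori. arXiv:1509.05898.

\bibitem{OPS} A. Ovchinnikov, G. Pogudin and T. Scanlon. Effective difference elimination and Nullstellensatz. arXiv:1712.01412.

\bibitem{To} I. Toma\v si\'c. Direct twisted Galois stratification. arXiv:1412.8066.

\bibitem{Wa} M. N. Walsh. The polynomial method over varieties. arXiv:1811.07865.

\end{thebibliography}

\end{document}
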